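\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}

\title{GENERIC BLOCK-SUBSPACES OF NON-ERGODIC BANACH SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em We give a short proof of the dichotomies of Ferenczi and Rosendal: a separable Banach space is ergodic, or contains a subspace with an unconditional basis which is both block-minimal and complementably universal for its block-subspaces. The main point is that, after two diagonalizations, the isomorphism class of the generic block-subspace is the same in all further block-subspaces. The argument is by Baire category. Gowers' first dichotomy and a theorem of Gowers and Maurey are used only to find an unconditional basis.}
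\end{abstract}

What can be said of a Banach space with few subspaces up to isomorphism? The question goes back to G. Godefroy, and V. Ferenczi and C. Rosendal \cite{FR} showed that such a space must contain a very regular subspace. The purpose of this note is to prove their result by elementary means.

Spaces are real or complex. Spaces and subspaces are complete and infinite dimensional, and $\simeq$ denotes isomorphism. The subspaces of a separable space form a standard Borel space for the Effros structure, on which $\simeq$ is analytic \cite{B}. We write $E_0$ for the relation of eventual equality on $2^\N$.

\begin{defi}[\cite{FR}]
A separable Banach space $X$ is {\em ergodic} if there is a Borel map $\alpha\mapsto X_\alpha$ from $2^\N$ to the subspaces of $X$ such that $X_\alpha\simeq X_\beta$ if and only if $\alpha E_0\beta$.
\end{defi}

A space is {\em minimal} if it embeds into each of its subspaces. Two spaces are {\em totally incomparable} if they have no isomorphic subspaces, and a space is {\em quasi-minimal} if no two of its subspaces are totally incomparable. A space $V$ with a basis is {\em block-minimal} if each of its block-subspaces has a block-subspace isomorphic to $V$. It is {\em complementably universal} for its block-subspaces if each of them is isomorphic to a complemented subspace of $V$.

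The following are Theorems 4 and 11 of \cite{FR}, whose arXiv numbering we use throughout. Statements about a non separable space follow by passing to a separable subspace.

\begin{theo}[Ferenczi, Rosendal]\label{FRtheo}
Let $X$ be a separable Banach space.

(i) If $X$ is not ergodic, it has a quasi-minimal subspace with an unconditional basis.

(ii) If $X$ has no quasi-minimal subspace, it has a perfect set of pairwise totally incomparable subspaces.

(iii) If $X$ has no perfect set of pairwise non isomorphic subspaces, it has a block-minimal subspace with an unconditional basis.

(iv) If $X$ is not ergodic, it has a subspace with an unconditional basis which is complementably universal for its block-subspaces.
\end{theo}

The deepest part is (iii). Its original proof combines Gowers' Ramsey theorem for analytic sets, the solution of the distortion problem, Burgess' theorem, Martin's axiom and absoluteness. Ferenczi \cite{F} later showed that non-ergodicity is enough to get a block-minimal subspace. His proof starts from a theorem of Rosendal \cite{R} giving isomorphically homogeneous sequences. It makes the constants uniform, selects embeddings continuously by the theorems of Jankov--von Neumann and Silver, turns the selection into a strategy in two successive games, and ends with a stabilization argument of A. Pelczar \cite{P}. A third route to minimal subspaces is the minimal/tight dichotomy of \cite{FR2}, together with the ergodicity of tight spaces. This dichotomy and its variants \cite{CF,CRF} are also proved by means of infinite games.

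\bigskip

We prove that a non-ergodic space contains a block-minimal space $V$ with an unconditional basis such that $V\simeq V\oplus Y$ for all block-subspaces $Y$ of $V$ (Theorem \ref{main}). This statement can be read off from \cite{F} and \cite{FR}, so our contribution is the proof, which uses no games, no selection or analytic Ramsey theorem, no metamathematics and no estimates of constants.

It has three steps. In a non-ergodic space each block-subspace has a generic isomorphism class (Proposition \ref{generic}). This class can be stabilized, which gives block-minimality (Proposition \ref{stab} and Corollary \ref{constant}). Finally, if the basis is unconditional, the generic space absorbs all block-subspaces (Proposition \ref{absorb}). The first and third steps are shortened forms of arguments of \cite{FR}, and are proved here in full. The new step is the second.

From descriptive set theory we need three facts, all in \cite{K}. A nonempty analytic set is a continuous image of $\N^\N$. An analytic set has the Baire property; so if it is not meagre it is comeagre in some nonempty open set, and if it is not comeagre it is meagre in some nonempty open set. Lastly, a comeagre subset of a product of two Polish spaces has a comeagre section (Kuratowski--Ulam).

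\bigskip

Let us fix a basic sequence $(e_n)$ in $X$. A {\em block} is a nonzero finite combination of the $e_n$ with coefficients in $\Q$ (in $\Q+i\Q$ in the complex case). Let $bb$ be the set of infinite sequences of successive blocks. It is a Polish space for the product of the discrete topologies. The map sending $x\in bb$ to its closed span $[x]$ is Borel, so the relation $[x]\simeq[x']$, also denoted by $\simeq$, is analytic in $bb^2$.

The letters $s,t,a,b,c,d$ stand for finite sequences of successive blocks, and $\cat$ for concatenation. For finite or infinite sequences, $z\leq y$ means that each term of $z$ is in the linear span of $y$, and $s<z$ means that each term of $s$ is supported before each term of $z$. A {\em tail} of $y$ is a sequence $(y_n)_{n\geq k}$. For $y\in bb$ and any $s$, put
$$bb(y)=\{z\in bb: z\leq y\},\qquad N(s,y)=\{s\cat z: z\in bb(y),\ s<z\}.$$
These are nonempty closed subsets of $bb$. The sets $N(s\cat a,y)$, for $a\leq y$ and $s<a$, form a basis of open sets of $N(s,y)$. If $y'$ is a tail of $y$, then every $z\in bb(y)$ has a tail in $bb(y')$. Moreover $N(s,y')$ is {\em open} in $N(s,y)$, since membership depends only on the first term after $s$.

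Nothing is lost by using rational coefficients. By the usual perturbation arguments \cite{LT}, a block-sequence of $y$ with arbitrary coefficients is equivalent to some $z\in bb(y)$, and this equivalence carries block-subspaces to block-subspaces. Also, each subspace of $[y]$ contains a copy of some $[z]$ with $z\in bb(y)$. In particular block-minimal spaces are minimal. The same arguments show that quasi-minimality may be tested on block-subspaces, as is done in \cite{FR}.

\bigskip

We begin with Proposition 7 of \cite{FR}, stripped of its constant. The reduction of $E_0$ is the one given there; see also \cite{R}.

\begin{prop}\label{generic}
Assume $X$ is not ergodic, and let $y\in bb$. Then $\simeq$ is comeagre in $bb(y)^2$. Consequently there is a space $A_y$, unique up to isomorphism, such that $[x]\simeq A_y$ for comeagre many $x\in bb(y)$.
\end{prop}

\pf Suppose $\simeq$ is not comeagre. Then it is meagre in some $N(s,y)\times N(t,y)$ with $s,t\leq y$, and by lengthening $s$ or $t$ we may assume they have the same length. Let $z$ be a tail of $y$ with $s<z$ and $t<z$. The map $(x,x')\mapsto(s\cat x,t\cat x')$ is a homeomorphism of $bb(z)^2$ onto an open subset of $N(s,y)\times N(t,y)$, and it sends isomorphic pairs to isomorphic pairs. So $\simeq$ is meagre in $bb(z)^2$. Let $(U_n)$ be a decreasing sequence of dense open subsets of $bb(z)^2$ whose intersection misses $\simeq$.

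We choose inductively nonempty $a_n^0,a_n^1\leq z$ of equal length, supported after all the $a_k^i$ with $k<n$, such that
$$N(b\cat a_n^0,z)\times N(b'\cat a_n^1,z)\subseteq U_n$$
whenever $b$ and $b'$ are of the form $a_0^{i_0}\cat\cdots\cat a_{n-1}^{i_{n-1}}$. To do so, start both with a far enough term of $z$, lengthen them once for each of the finitely many pairs $(b,b')$, and then equalize the lengths.

The map $\alpha\mapsto x_\alpha=a_0^{\alpha(0)}\cat a_1^{\alpha(1)}\cat\cdots$ is continuous from $2^\N$ to $bb$. If $\alpha E_0\beta$, then $x_\alpha$ and $x_\beta$ agree from some index on, so $[x_\alpha]\simeq[x_\beta]$. Otherwise, after possibly exchanging $\alpha$ and $\beta$, we have $\alpha(n)=0$ and $\beta(n)=1$ for infinitely many $n$. Then $(x_\alpha,x_\beta)\in\bigcap_nU_n$, so $[x_\alpha]\not\simeq[x_\beta]$. Thus $X$ is ergodic, a contradiction.

The existence of $A_y$ now follows from the Kuratowski--Ulam theorem, and its uniqueness from Baire's theorem. \pff

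\bigskip

We next show that $A_y$ can be made independent of $y$. Say that $D\subseteq bb$ is {\em dense below} $y$ if it meets $bb(z)$ for every $z\in bb(y)$.

\begin{lemm}\label{diag}
Let $D_n$, $n\in\N$, be dense below $y$. There are $y^n\in D_n$ and $w\in bb(y)$ such that, for every $n$, each $z\in bb(w)$ has a tail in $bb(y^n)$.
\end{lemm}

\pf Choose $y\geq y^0\geq y^1\geq\cdots$ with $y^n\in D_n$, and let $w_n$ be a term of $y^n$ supported after $w_{n-1}$. Then $(w_k)_{k\geq n}\leq y^n$ for all $n$. \pff

The next proposition involves no norm. Stabilizing a countable set of states twice is the scheme of Pelczar \cite{P}, also followed in \cite{F}; it descends from the accept/reject method of Galvin and Prikry \cite{GP} and from Maurey's proof of Gowers' dichotomy \cite{M}. Recording a finite part of a witness in each state is the classical unfolding of analytic sets \cite[Section 21]{K}. What we add is to define acceptance by Baire category on {\em pairs} of sequences. Proposition \ref{generic} is then exactly what is needed to start the construction.

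\begin{prop}\label{stab}
Let $R\subseteq bb^2$ be analytic, and comeagre in $bb(y)^2$ for every $y\in bb$. Then there is $w\in bb$ such that, for every $z\in bb(w)$, $R$ meets every comeagre subset of $bb(w)\times bb(z)$.
\end{prop}

\pf Write $R=f(\N^\N)$ with $f$ continuous. For a finite sequence of integers $u$, let $R_u=\{f(\xi):\xi\mbox{ extends }u\}$. These sets are analytic, $R_\emptyset=R$, and $R_u=\bigcup_nR_{u\cat n}$.

A {\em state} is a triple $p=(s,t,u)$; there are countably many. We say that $y\in bb$ {\em accepts} $p$ if $R_u$ is comeagre in $N(s,y)\times N(t,y)$, and that $y$ {\em rejects} $p$ if no element of $bb(y)$ accepts $p$. Suppose $y$ accepts $(s,t,u)$. Then:

\smallskip

(a) every tail of $y$ accepts $(s,t,u)$, and $y$ accepts $(s\cat a,t\cat b,u)$ for all $a,b\leq y$ with $s<a$ and $t<b$;

(b) $y$ accepts $(s\cat a,t\cat b,u\cat n)$ for some $n$ and some nonempty $a,b\leq y$.

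\smallskip

\noindent Indeed, (a) holds because a comeagre set is comeagre in every open subset. For (b), some $R_{u\cat n}$ is non meagre in $N(s,y)\times N(t,y)$, hence comeagre in a basic open subset of it.

\smallskip

{\em First diagonalization.} For a state $p$, let $D_p$ be the set of $y$ such that either $y$ rejects $p$, or no element of $bb(y)$ rejects $p$. This set is dense below every sequence. Lemma \ref{diag} gives $y^p\in D_p$ and $m\in bb$ such that each $z\in bb(m)$ has a tail in each $bb(y^p)$. Call $p$ {\em good} if some element of $bb(m)$ accepts it. We claim:

\smallskip

(c) if $p$ is good, every $z\in bb(m)$ has some $y\in bb(z)$ accepting $p$.

\smallskip

\noindent For some element of $bb(m)$ accepts $p$, and by (a) so does a tail of it lying in $bb(y^p)$. Thus $y^p$ does not reject $p$, and since $y^p\in D_p$, no element of $bb(y^p)$ rejects $p$. As $z$ has a tail in $bb(y^p)$, (c) follows.

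\smallskip

{\em Second diagonalization.} By (c), for good $p$ the set of $y\in bb(m)$ accepting $p$ is dense below $m$. Lemma \ref{diag} gives $w\in bb(m)$ and, for each good $p$, some $v^p\in bb(m)$ accepting $p$, such that each $z\in bb(w)$ has a tail in $bb(v^p)$. By (a) applied to $v^p$:

\smallskip

(d) if $p=(s,t,u)$ is good, so is $(s\cat a,t\cat b,u)$ for all $a,b\leq v^p$ with $s<a$ and $t<b$.

\smallskip

{\em The construction.} Let $z\in bb(w)$, and let $U_k$, $k\in\N$, be dense open in $bb(w)\times bb(z)$. We must find a point of $R$ in $\bigcap_kU_k$. We build good states $p_k=(s_k,t_k,u_k)$, strictly increasing in each coordinate, with $s_k\leq w$, $t_k\leq z$ and
$$N(s_{k+1},w)\times N(t_{k+1},z)\subseteq U_k.$$
The state $p_0=(\emptyset,\emptyset,\emptyset)$ is good, since $m$ accepts it by hypothesis.

Given $p_k$, take tails $w'$ of $w$ and $z'$ of $z$ in $bb(v^{p_k})$. The set $N(s_k,w')\times N(t_k,z')$ is nonempty and open in $bb(w)\times bb(z)$, so it meets $U_k$. Long initial segments of a point of the intersection give $a\leq w'$ and $b\leq z'$ with
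$$N(s_k\cat a,w)\times N(t_k\cat b,z)\subseteq U_k.$$
By (d) the state $(s_k\cat a,t_k\cat b,u_k)$ is good, so by (c) it is accepted by some $y\in bb(z)$. By (b), $y$ accepts a state $p_{k+1}$ which strictly extends it in each coordinate, the new blocks being in the span of $y$. As $y\leq z\leq w\leq m$, the state $p_{k+1}$ is good and has the required properties.

Let $x$, $x'$ and $\xi$ be the unions of the $s_k$, the $t_k$ and the $u_k$. Then $(x,x')\in\bigcap_kU_k$. Since $p_k$ is accepted by some sequence, there is $\xi_k$ extending $u_k$ such that the two coordinates of $f(\xi_k)$ begin with $s_k$ and $t_k$. Hence $\xi_k\to\xi$ and $f(\xi_k)\to(x,x')$, and by continuity $(x,x')=f(\xi)\in R$. \pff

\begin{coro}\label{constant}
If $X$ is not ergodic, there is $v\in bb$ such that $A_z\simeq[v]$ for all $z\in bb(v)$. In particular $[v]$ is block-minimal.
\end{coro}

\pf By Proposition \ref{generic}, we may apply Proposition \ref{stab} to $\simeq$; let $w$ be the sequence it gives. For $z\in bb(w)$, the pairs $(x,x')$ with $[x]\simeq A_w$ and $[x']\simeq A_z$ form a comeagre subset of $bb(w)\times bb(z)$. One of them satisfies $[x]\simeq[x']$, so $A_z\simeq A_w$. Now take any $v\in bb(w)$ with $[v]\simeq A_w$. The last assertion holds because $A_z$ is isomorphic to a block-subspace of $[z]$. \pff

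\bigskip

We turn to complementation. The following is the first part of Corollary 10 of \cite{FR}, and cutting a sequence into two interlaced halves is a device from Propositions 16 and 22 of that paper. By choosing the cuts during the construction, we avoid the description of comeagre sets and the theorem on subsequences which are used there.

\begin{prop}\label{absorb}
Assume $X$ is not ergodic and $(e_n)$ is unconditional. Then $A_y\oplus[x]\simeq A_y$ for all $y\in bb$ and $x\in bb(y)$.
\end{prop}

\pf Let $(U_k)$ be a decreasing sequence of dense open subsets of $bb(y)$ such that each element of $\bigcap_kU_k$ spans a copy of $A_y$. We shall cut $x$ into nonempty finite pieces, $x=d_0\cat d_1\cat\cdots$, and choose nonempty $c_k\leq y$ with $c_k<d_{k+1}$ and $d_k<c_{k+1}$, so that the four sequences
$$\begin{array}{ll}
g^0=c_0\cat c_2\cat c_4\cat\cdots,\qquad & h^0=c_0\cat d_1\cat c_2\cat d_3\cat\cdots,\\[2pt]
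g^1=c_1\cat c_3\cat c_5\cat\cdots, & h^1=d_0\cat c_1\cat d_2\cat c_3\cat\cdots
\end{array}$$
belong to $\bigcap_kU_k$.

At step $k$, let $i\in\{0,1\}$ be the parity of $k$. The terms of $g^i$ and $h^i$ which precede $c_k$ are already known. Start $c_k$ with a term of $y$ supported after all of them. Lengthen it twice, so that the initial segments of $g^i$ and of $h^i$ ending with $c_k$ both define basic open sets contained in $U_k$. Then let $d_k$ be a nonempty initial segment of what is left of $x$, so long that the remainder is supported after $c_k$. In the end each of the four sequences lies in infinitely many $U_k$, hence in all of them.

Let $Y_0=[d_1\cat d_3\cat\cdots]$ and $Y_1=[d_0\cat d_2\cat\cdots]$. By unconditionality, $[x]=Y_0\oplus Y_1$ and $[h^i]=[g^i]\oplus Y_i$. So $A_y\simeq A_y\oplus Y_i$ for $i=0,1$, and
$$A_y\oplus[x]\simeq(A_y\oplus Y_0)\oplus Y_1\simeq A_y\oplus Y_1\simeq A_y.$$
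\pff

\bigskip

It remains to find an unconditional basis. For this, like \cite{FR} and \cite{F}, we rely on the theory of {\em hereditarily indecomposable} spaces, that is, spaces containing no topological direct sum of two subspaces.

\begin{theo}\label{HI}
(Gowers \cite{G}) Every Banach space has a subspace which is hereditarily indecomposable or has an unconditional basis.

(Gowers, Maurey \cite{GM}) A hereditarily indecomposable space is not isomorphic to any of its proper subspaces.
\end{theo}

\begin{theo}\label{main}
Let $X$ be a separable Banach space which is not ergodic. Then $X$ contains a block-minimal subspace $V$ with an unconditional basis, such that $V\simeq V\oplus Y$ for every block-subspace $Y$ of $V$.
\end{theo}

\pf Corollary \ref{constant}, applied to any basic sequence in $X$, gives a minimal subspace $M$. If $Y$ is a subspace of $M$, then $M$, and therefore $Y$, embeds into a hyperplane of $Y$. By Theorem \ref{HI}, no subspace of $M$ is hereditarily indecomposable, and so $M$ contains an unconditional basic sequence.

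Take this sequence as $(e_n)$, apply Corollary \ref{constant} again, and let $V=[v]$. The basis $v$ is unconditional, $V$ is block-minimal and $V\simeq A_v$. Proposition \ref{absorb} with $y=v$ concludes the proof. \pff

\smallskip

\noindent{\it Proof of Theorem \ref{FRtheo} : } Parts (i) and (iv) are immediate from Theorem \ref{main}. So is (iii), because $2^\N$ contains a perfect set of pairwise $E_0$-inequivalent points, and hence an ergodic space has a perfect set of pairwise non isomorphic subspaces.

Part (ii) needs only a diagonalization. If $X$ has no quasi-minimal subspace, each $bb(y)$ contains two sequences with totally incomparable spans. So there are $y^\sigma\in bb$, for $\sigma\in2^{<\N}$, such that $y^{\sigma\cat0},y^{\sigma\cat1}\leq y^\sigma$ span totally incomparable spaces. Choose a term $x_\sigma$ of each $y^\sigma$, supported after the terms chosen for the proper initial segments of $\sigma$. The map $\alpha\mapsto(x_{\alpha|n})_{n\in\N}$ is continuous from $2^\N$ to $bb$. The images of two distinct points have tails with totally incomparable spans, and adding finitely many vectors does not affect total incomparability. \pff

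\bigskip

We remark that the constant in $V\simeq V\oplus Y$ can be taken independent of $Y$, which recovers the uniform version of (iv) noted after Proposition 16 of \cite{FR}. Indeed, the analytic sets $\{x\in bb(v):[x]\mbox{ is }K\mbox{-isomorphic to }V\}$, $K\in\N$, have comeagre union, so one of them is comeagre in some $N(s,v)$ with $s\leq v$. Run the proof of Proposition \ref{absorb} in $N(s,v)$, with $s$ placed in front of the four sequences. For $x\in bb(v)$ with $s<x$, this gives $V\simeq V\oplus[x]$ with a constant depending only on $K$ and the unconditional constant. An arbitrary $x\in bb(v)$ is such a sequence preceded by a bounded number of terms. These cost only a bounded factor, since adding one dimension to $V$ does not change its isomorphism class (apply Theorem \ref{main} to $[v]$ and to $[v_n]_{n\geq1}$).

Ferenczi and Rosendal conjectured that $\ell_2$ is the only non-ergodic space, and to our knowledge this is still open; see \cite{CRF} for partial results. The argument above does not decide it, since the subspace $V$ may be Hilbertian even if $X$ is not.

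\end{document}
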